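\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfa}{\boldsymbol{\nabla}}
\newcommand{\Bom}{\boldsymbol{\Omega}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
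\newcommand{\Le}{|\log\eps|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\nd}{\medskip\noindent}

\title{The full range of the boundary vortex regime\\ in thin-film micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional micromagnetic energy of a soft film with aspect ratio $h\to0$, reduced exchange length $\eta$ and a simply connected $C^{1,1}$ cross-section. Ignat and Kurzke proved $\Gamma$-convergence to an energy of boundary vortices for $h\ll\eta^2\ll h|\log h|$, and a second order expansion for $h\log|\log h|\ll\eta^2\ll h|\log h|$. We obtain both orders for
\[
\frac{h}{\log|\log h|\cdot\log\log|\log h|}\ll\eta^2\ll h|\log h|,
\]
and we show that the lower end of this range is sharp, already at the first order. The second order term is a nonlocal renormalized energy depending on $\lambda=h/\eta^2$. It reduces to the local one as $\lambda\to0$. For large $\lambda$ it grows like $\lambda/\log\lambda$, which is the cost of N\'eel walls. The remainder in the expansion is bounded by a power of the core size of the vortices.
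\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines for which thin ferromagnetic films the micromagnetic energy is carried by boundary vortices, and computes the interaction of these vortices in all such films. Our starting point is the work of Ignat and Kurzke \cite{IK}. They treat films so small that the nonlocal energy of the volume charges disappears in the limit. We keep this energy and follow it up to the size at which it overtakes the vortices.

The magnetization of a cylindrical sample of diameter $D$ and thickness $t$ is an $\Ss^2$-valued map $\bfm$. Without anisotropy and applied field, its energy is $A^2\int|\bfa\bfm|^2+\int_{\R^3}|\bfa U|^2$. Here $A$ is the exchange length, and the stray field $\bfa U$ is the $L^2(\R^3)$-projection onto gradients of $\bfm$, extended by zero. As in \cite{IK}, bold symbols are three-dimensional.

\subsection{A thin film regime}

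\noindent{\bf Rescaling.} Put $h=t/D$ and $\eta=A/D$. In units of $D$ the sample is $\Bom_h=\Om\times(0,h)$. Throughout, $\Om\subset\R^2\simeq\mathbb C$ is a bounded, simply connected $C^{1,1}$ domain, with outer normal $\nu$, tangent $\tau=\ci\nu$ and curvature $\varkappa$. For $\bfm\in H^1(\Bom_h;\Ss^2)$ we consider
\begin{equation}\label{energy}
\cE_h(\bfm)=\frac1h\int_{\Bom_h}|\bfa\bfm|^2+\frac1{\eta^2h}\int_{\R^3}|\bfa U|^2,
\qquad \boldsymbol{\Delta}U=\bfa\cdot(\bfm\mathbf 1_{\Bom_h}).
\end{equation}
The $x_3$-average of $\bfm$ is denoted by $\bar\bfm=(\bar m,\bar m_3)$. We regard $\eta$ as a function of $h$ and set
\[
\lambda=\frac h{\eta^2},\qquad \Lambda=\frac{\lambda}{\log(2+\lambda)},\qquad
\eps=\frac{\eta^2}{h|\log h|}=\frac1{\lambda|\log h|}.
\]
The parameter $\eps$ is the core size of a boundary vortex. The functional $E_h$ of \cite{IK} is $\cE_h/\Le$.

\nd{\bf Notation.} All limits are taken as $h\to0$. We write $a\ll b$ if $a/b\to0$, and $a\sim b$ if $a/b$ stays between two positive constants. Constants $c,C>0$ may depend on $\Om$, on the number of vortices and on the assumed energy bounds. A quantity $X_h$ is \emph{moderate} if for each $\sigma>0$ we have $|X_h|\le\eps^{-\sigma}$ for small $h$. It is \emph{negligible} if $X_h=O(\eps^\kappa)$ for an absolute constant $\kappa>0$, which may change from line to line. A moderate quantity times a negligible one is negligible.

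\nd{\bf Regime.} Our regime is
\begin{equation}\label{R}
\eps\ll1\quad\text{and}\quad\Lambda\ll\Le .
\end{equation}
As $\Le=\log|\log h|+\log\lambda$, this is equivalent to
\[
\frac{h}{\log|\log h|\cdot\log\log|\log h|}\ll\eta^2\ll h|\log h| .
\]
In \cite{IK} the first order result requires $\lambda\ll1$, and the second order result requires $\lambda\log|\log h|\ll1$. Several of our statements hold under an assumption weaker than \eqref{R}:
\begin{equation}\label{H}
\eps\ll1\quad\text{and}\quad\lambda\text{ is moderate}.
\end{equation}
Under \eqref{H} we have $|\log h|\ge\eps^{-1/2}$ and $|\log\eta|\ge\frac13|\log h|$ for small $h$. Hence $h$, $\eta$ and $h\lambda$ are smaller than every power of $\eps$.

\nd{\bf A reduced $2D$ model.} For $\phi\in H^1(\Om)$ and $u\in W^{1,3/2}(\Om;\R^2)$ let
\[
\cG_\eps(\phi)=\int_\Om|\nabla\phi|^2+\frac1{2\pi\eps}\int_{\dOm}(e^{\ci\phi}\cdot\nu)^2,
\qquad
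\cN(u)=\frac1{4\pi}\int_\Om\int_\Om\frac{\nabla\cdot u(x)\,\nabla\cdot u(y)}{|x-y|}\,dx\,dy\ge0 .
\]

\begin{thm}\label{t:red}
Assume \eqref{H}. If $\cE_h(\bfm_h)$ is moderate, there are $\phi_h\in H^1(\Om)$ such that
\begin{equation}\label{red}
\cE_h(\bfm_h)\ge\cG_\eps(\phi_h)+\lambda\,\cN(e^{\ci\phi_h})-O(\eps^\kappa),
\end{equation}
and the following quantities are negligible:
\[
\frac1h\int_{\Bom_h}|\bfm_h-(e^{\ci\phi_h},0)|^2,\qquad
\|\bar\bfm_h-(e^{\ci\phi_h},0)\|_{L^2(\dOm)},\qquad
\|\bar m_h\times\nabla\bar m_h-\nabla\phi_h\|_{L^1(\Om)} .
\]
Conversely, if $\cG_\eps(\phi_h)$ is moderate, then
$\cE_h((e^{\ci\phi_h},0))=\cG_\eps(\phi_h)+\lambda\,\cN(e^{\ci\phi_h})+O(\eps^\kappa)$.
\end{thm}

\subsection{Global Jacobian}

Vortices are located by the global Jacobian of \cite{IKjac}. For $u\in H^1(\Om;\R^2)$ and Lipschitz $\zeta$, it is given by $\langle\cJ(u),\zeta\rangle=-\int_\Om u\times\nabla u\cdot\nabla^\perp\zeta$. The convergence $\cJ(u_h)\to J$ always means
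$\sup_{|\nabla\zeta|\le1}|\langle\cJ(u_h)-J,\zeta\rangle|\to0$. For maps of unit length only the trace matters:
\begin{equation}\label{jac}
\langle\cJ(e^{\ci\phi}),\zeta\rangle=\int_{\dOm}\phi\,\partial_\tau\zeta .
\end{equation}
The limits that occur have the form
\begin{equation}\label{J}
J=-\varkappa\,\cH^1\llcorner\dOm+\pi\sum_{j}d_j\delta_{a_j},\qquad
d_j\in\Z\setminus\{0\},\quad\sum_jd_j=2,
\end{equation}
with finitely many distinct $a_j\in\dOm$. For such $J$ we write $N=\sum_j|d_j|$.

\subsection{$\Gamma$-expansion for boundary vortices}

\noindent{\bf Renormalized energy.} A \emph{configuration} $b=\{(b_k,s_k)\}_{1\le k\le N}$ consists of distinct points $b_k\in\dOm$ and signs $s_k=\pm1$ with $\sum s_k=2$. A family of configurations with fixed $N$ is \emph{separated} if $1/\min_{k\ne l}|b_k-b_l|$ is moderate. Let $\phi_b$ be the bounded harmonic function with
\[
e^{\ci\phi_b}\cdot\nu=0,\qquad\partial_\tau\phi_b=\varkappa-\pi\sum_ks_k\delta_{b_k}\qquad\text{on }\dOm .
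\]
It is unique up to a constant in $\pi\Z$. This constant affects no energy, and we choose it as convenient. The map $m_b=e^{\ci\phi_b}$ is the canonical harmonic map of \cite{IK}, and the local renormalized energy is
\[
W_\Om(b)=\lim_{\rho\to0}\Big(\int_{\Om\setminus\bigcup_kB_\rho(b_k)}|\nabla\phi_b|^2-\pi N\log\frac1\rho\Big).
\]

\begin{df}
For $\lambda\ge0$ and $\theta\in H^1_0(\Om)$ set
\[
\cW_\lambda(b,\theta)=W_\Om(b)+\int_\Om|\nabla\theta|^2+\lambda\,\cN(m_be^{\ci\theta}).
\]
The \emph{nonlocal renormalized energy} is $W_\lambda(b)=\inf_\theta\cW_\lambda(b,\theta)$. Its infimum over all configurations with $N=2$ is denoted by $w(\lambda)$.
\end{df}

\begin{thm}\label{t:W}
The infima defining $W_\lambda(b)$ and $w(\lambda)$ are attained. For all $\lambda\ge0$ and all configurations $b$,
\begin{equation}\label{growth}
c\,\Lambda\le W_\lambda(b)-W_\Om(b)\le C_b\,\Lambda ,
\end{equation}
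where $c>0$ depends only on $\Om$ and $N$, and $C_b$ only on $\Om$ and $b$. In particular, $c\Lambda-C\le w(\lambda)\le C(1+\Lambda)$.
\end{thm}

\nd{\bf $\Gamma$-expansion.} Let $\gamma_0=\pi\log\frac e{4\pi}$. When $\lambda\to\infty$, the second order term diverges and vortices may approach each other. For this reason we state the expansion with configurations that depend on $h$.

\begin{thm}\label{t:lower}
Assume \eqref{H}; in particular, \eqref{R} suffices. Let $\cE_h(\bfm_h)\le C\Le$.
\begin{itemize}
\item[(i)] {\bf Compactness.} Along a subsequence, $\cJ(\bar m_h)\to J$ with $J$ as in \eqref{J}. The traces of $\bar\bfm_h$ converge in $L^p(\dOm)$, $p<\infty$, to $(e^{\ci\phi_0},0)$, where $e^{\ci\phi_0}=\pm\tau$ and $\partial_\tau\phi_0=-J$.
\item[(ii)] {\bf First order lower bound.} If $\cJ(\bar m_h)\to J$, then $\liminf\cE_h(\bfm_h)/\Le\ge\pi N$.
\item[(iii)] {\bf Second order lower bound.} Suppose that $\cJ(\bar m_h)\to J$ and $\cE_h(\bfm_h)/\Le\to\pi N$. Then there is a separated family $b_h$ of $N$ vortices, of which $|d_j|$ tend to $a_j$ and have the sign of $d_j$, and there are $\theta_h\in H^1_0(\Om)$, such that
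\[
\cE_h(\bfm_h)\ge N(\pi\Le+\gamma_0)+\cW_\lambda(b_h,\theta_h)-O(\eps^\kappa).
\]
\item[(iv)] {\bf The magnetization.} In (iii), $\frac1h\int_{\Bom_h}|\bfm_h-(m_{b_h}e^{\ci\theta_h},0)|^2$ is negligible.
\end{itemize}
\end{thm}

These bounds are attained by $x_3$-independent in-plane magnetizations $\bfM_h=(M_h,0)$.

\begin{thm}\label{t:upper}
\begin{itemize}
\item[(i)] Assume \eqref{H}. Let $b_h$ be separated, and let $\theta_h\in H^1_0(\Om)$ have moderate norm; minimizers of $\cW_\lambda(b_h,\cdot)$ are allowed. Then there are $M_h\in H^1(\Om;\Ss^1)$ such that $\|M_h-m_{b_h}e^{\ci\theta_h}\|_{L^1(\Om)}$ is negligible, $\cJ(M_h)+\partial_\tau\phi_{b_h}\to0$, and
\[
\cE_h(\bfM_h)=N(\pi\Le+\gamma_0)+\cW_\lambda(b_h,\theta_h)+O(\eps^\kappa).
\]
\item[(ii)] Assume \eqref{R}. For every $J$ as in \eqref{J} there are $M_h\in H^1(\Om;\Ss^1)$ with $\cJ(M_h)\to J$ and $\cE_h(\bfM_h)/\Le\to\pi N$.
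\end{itemize}
\end{thm}

For bounded $\lambda$ we obtain a second order $\Gamma$-limit in the usual sense.

\begin{cor}\label{c:gamma}
Let $\eps\to0$ and $\lambda\to\lambda_0\in[0,\infty)$. Suppose that $\cJ(\bar m_h)\to J$ and $\cE_h(\bfm_h)\le\pi N\Le+C$. Then all $d_j=\pm1$, so $a=\{(a_j,d_j)\}$ is a configuration. Along a subsequence, $\bfm_h(x,hx_3)\to(m_ae^{\ci\theta},0)$ in $L^p(\Bom_1)$, $p<\infty$, for some $\theta\in H^1_0(\Om)$, and
\[
\liminf\big(\cE_h(\bfm_h)-\pi N\Le\big)\ge N\gamma_0+\cW_{\lambda_0}(a,\theta)\ge N\gamma_0+W_{\lambda_0}(a).
\]
Every pair $(a,\theta)$ is the limit of a family with $\cE_h-\pi N\Le\to N\gamma_0+\cW_{\lambda_0}(a,\theta)$.
\end{cor}

Since $W_0=W_\Om$, the second order expansion in \cite[Theorems 9 and 10]{IK} holds for all $h\ll\eta^2\ll h|\log h|$. By \eqref{growth}, it is false for every $\lambda_0>0$.

\begin{cor}\label{c:min}
In the regime \eqref{R},
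\[
\min\cE_h=2\pi\Le+2\gamma_0+w(\lambda)+O(\eps^\kappa).
\]
Along subsequences, Theorem \ref{t:lower} (iii) and (iv) apply to minimizers with $N=2$ and $\cW_\lambda(b_h,\theta_h)=w(\lambda)+O(\eps^\kappa)$.
\end{cor}

Finally, the regime \eqref{R} cannot be enlarged towards larger films.

\begin{thm}\label{t:sharp}
\begin{itemize}
\item[(i)] If \eqref{H} holds and $\lambda\to\infty$, then $\min\cE_h-2\pi\Le\sim\lambda/\log\lambda$.
\item[(ii)] Let $\eps\to0$ and $\eta^2\ge h|\log h|^{-K}$ for some $K>0$. Then $\min\cE_h/\Le\to2\pi$ if and only if \eqref{R} holds.
\end{itemize}
\end{thm}

\begin{rem}
We determine the growth of $w(\lambda)$ only up to constant factors. We do not identify the $\Gamma$-limit at the crossover $\Lambda\sim\Le$, where walls and vortices have comparable energy.
\end{rem}

\subsection*{Outline of the paper}
Section \ref{s:rel} discusses earlier work and the origin of the tools. Theorem \ref{t:red} is proved in Section \ref{s:red}. Section \ref{s:gamma} contains a quantitative analysis of $\cG_\eps$ and the proofs of Theorems \ref{t:lower} and \ref{t:upper} and Corollary \ref{c:gamma}. Theorem \ref{t:W} is proved in Section \ref{s:W}, and the results on the minimal energy in Section \ref{s:min}.

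\section{Related models}\label{s:rel}

We go through the neighbouring regimes from small films to large ones.

For $\eta^2\gtrsim h|\log h|$, the parameter $\eps$ does not tend to zero and no vortices form; see Carbou \cite{Ca} and Kohn--Slastikov \cite{KS}. The latter derived $\cG_\eps$ with $\eps$ fixed. The limit of $\cG_\eps$ as $\eps\to0$ was analysed by Kurzke \cite{Ku} and by Ignat--Kurzke \cite{IKjac}.

For $h\ll\eta^2\ll h|\log h|$, Ignat and Kurzke \cite{IK} passed to the limit directly in \eqref{energy}. Ignat--L'Official \cite{IL} added Dzyaloshinskii--Moriya interaction, and Awashra--Kurzke \cite{AK} added an applied field. In all three papers the second order expansion is restricted to $\eta^2\gg h\log|\log h|$. Our definition of $W_\lambda$, by minimization over corrections of the phase in $H^1_0$, has the same form as the one used in \cite{AK} for the Zeeman energy.

For $\eta^2\sim h$, Moser \cite{Mo} established boundary vortices with a nonlocal interaction at the level of minimizers. Corollary \ref{c:gamma} gives a $\Gamma$-expansion of the full energy in this regime.

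For $\eta^2\ll h$, N\'eel walls appear, with an energy of order $\lambda/\log\lambda$ per unit length \cite{DKMO,Me}. Ignat--Otto \cite{IO} studied a two-dimensional model in which $m\cdot\nu=0$ is imposed. Ignat--Kn\"upfer \cite{IKn} found the leading order energy of an $\Ss^1$-valued model in a disk, where a $360^\circ$ wall dominates. The formal comparison of wall and vortex energies behind these regimes, recalled in \cite[Section 2]{IK}, already suggests the threshold in \eqref{R}. Here it is proved for the three-dimensional energy and a general cross-section.

As for the tools, Lemma \ref{l:stray} follows the computations of \cite{Ca,KS,IK} but retains the volume charges. Approximation by $\Ss^1$-valued maps is used in \cite{IO,IKjac}; we derive it from the Jacobian estimate of \cite{JS}. The level set approach to the $H^{1/2}$ energy is due to Alberti--Bouchitt\'e--Seppecher \cite{ABS}. To extract the sharp constant we combine it with a convexity argument in the spirit of \cite{McC}, applied at the Peierls--Nabarro profile \cite{To}. Lemma \ref{l:flux} adapts the dynamical system argument of DeSimone--Kn\"upfer--Otto \cite{DKO}, also used in \cite{IKn}. Our walls have the usual logarithmic tails \cite{DKMO,Me}.

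\section{Reduction to a nonlocal model. Proof of Theorem \ref{t:red}}\label{s:red}

Let $f=\mathbf 1_\Om\nabla\cdot u$. With the unitary Fourier transform, $\cN(u)=\frac12\int|\hat f|^2/|\xi|$. Hence $\sqrt\cN$ is a seminorm, and $\cN(u)\le C\|f\|_{L^{4/3}}^2$ by the Hardy--Littlewood--Sobolev inequality. Write $\|u\|_*=\|u\|_{L^1(\Om)}+\|u\|_{L^1(\dOm)}$.

\begin{lem}\label{l:N}
We have $\cN(u)\le C\|u\|_*^{1/5}\big(1+\|\nabla u\|_{L^{3/2}}^2\big)$. Consequently, under \eqref{H}, the difference $\lambda\cN(u_h)-\lambda\cN(v_h)$ is negligible whenever $\|u_h-v_h\|_*$ is negligible and both gradients have moderate $L^{3/2}$ norm.
\end{lem}

\begin{proof}
We may assume $0<\|u\|_*\le1$. Integration by parts gives $|\hat f(\xi)|\le C(1+|\xi|)\|u\|_*$. The Hausdorff--Young inequality gives $\|\hat f\|_{L^3}\le C\|\nabla u\|_{L^{3/2}}$. Splitting the integral at $|\xi|=R\ge1$, we obtain
\[
\cN(u)\le CR^3\|u\|_*^2+CR^{-1/3}\|\nabla u\|_{L^{3/2}}^2 .
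\]
Take $R=\|u\|_*^{-3/5}$. The consequence follows because $\sqrt\cN$ is a seminorm.
\end{proof}

Let $S(\bfv)$ be the second term of \eqref{energy} for a general field $\bfv\in L^2(\Bom_h;\R^3)$. Then $\sqrt S$ is a seminorm and $S(\bfv)\le\frac1{\eta^2h}\int_{\Bom_h}|\bfv|^2$. For $\bfv=(u,v_3)\in H^1(\Om;\R^3)$ put
\[
F(\bfv)=\int_\Om|\nabla\bfv|^2+\frac1{\eta^2}\int_\Om v_3^2+\frac1{2\pi\eps}\int_{\dOm}(u\cdot\nu)^2 .
\]

\begin{lem}\label{l:stray}
Assume \eqref{H}. For small $h$ and all $\bfv=(u,v_3)\in H^1(\Om;\R^3)$ with $|\bfv|\le1$,
\[
\Big|\int_\Om|\nabla\bfv|^2+S(\bfv)-F(\bfv)-\lambda\cN(u)\Big|\le\eps^{1/3}\big(1+F(\bfv)\big).
\]
\end{lem}

\begin{proof}
Write $F=F(\bfv)$, $f=\mathbf 1_\Om\nabla\cdot u$, $g=u\cdot\nu$ and $\sigma=f\,dx-g\,\cH^1\llcorner\dOm$. By reflection symmetry, the charges on the top and bottom faces do not interact with the others. The representation of $U$ by the Newtonian potential therefore gives (see the proof of \cite[Lemma 16]{IK})
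\[
S(\bfv)=\frac1{\eta^2}\int_{\R^2}\frac{1-e^{-h|\xi|}}{h|\xi|}\,|\widehat{\mathbf 1_\Om v_3}|^2\,d\xi
+\frac\lambda{4\pi}\iint K_h(x-y)\,d\sigma(x)\,d\sigma(y),
\]
where $K_h(z)=\int_0^1\int_0^1(|z|^2+h^2(s-s')^2)^{-1/2}\,ds\,ds'\le1/|z|$.

\nd\emph{Vertical component.} We have $0\le1-(1-e^{-s})/s\le\sqrt s$, and extension by zero is bounded on $H^{1/4}(\Om)$. So the first term differs from $\eta^{-2}\int v_3^2$ by at most
\[
Ch^{1/2}\eta^{-2}\|v_3\|_{L^2}^{3/2}\|v_3\|_{H^1}^{1/2}\le C(h/\eta)^{1/2}F=C(h\lambda)^{1/4}F .
\]

\nd\emph{Volume charges.} The function $1/|z|-K_h(z)$ has $L^1(\R^2)$ norm at most $2\pi h$. So the term quadratic in $f$ equals $\lambda\cN(u)+O(h\lambda F)$.

\nd\emph{Mixed term.} Write $|x-y|^{-1}=|x-y|^{-1/4}|x-y|^{-3/4}$ and use the Cauchy--Schwarz inequality on $\Om\times\dOm$. This bounds the mixed term by $C\lambda\|f\|_{L^2}\|g\|_{L^2(\dOm)}\le C\lambda\sqrt\eps\,F$.

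\nd\emph{Lateral charges.} By \cite[Lemma 17]{IK}, $\int_{\dOm}K_h(x-y)\,dy=2|\log h|+O(1)$ uniformly in $x\in\dOm$. Moreover,
\[
\int_{\dOm}\int_{\dOm}K_h(x-y)|g(x)||g(x)-g(y)|\le C\|g\|_{L^2}\|g\|_{H^{1/2}}\le C\sqrt\eps\,(1+F).
\]
As $\lambda|\log h|=1/\eps$, the term quadratic in $g$ equals $\frac1{2\pi\eps}\int g^2+O(\lambda\sqrt\eps\,(1+F))$.

\medskip
It remains to note that $\lambda\sqrt\eps+(h\lambda)^{1/4}\ll\eps^{1/3}$.
\end{proof}

\begin{lem}\label{l:lift}
There is an absolute constant $\beta>0$ such that the following holds for small $\eta$. If $u\in H^1(\Om;\R^2)$, $|u|\le1$ and $\int_\Om|\nabla u|^2+\eta^{-2}(1-|u|^2)^2\le|\log\eta|$, then there is $\phi\in H^1(\Om)$ with $\|\nabla\phi\|_{L^2}\le\|\nabla u\|_{L^2}$ and
\[
\|u\times\nabla u-\nabla\phi\|_{L^1(\Om)}+\|u-e^{\ci\phi}\|_{L^2(\Om)}+\|u-e^{\ci\phi}\|_{L^2(\dOm)}\le\eta^\beta .
\]
\end{lem}

\begin{proof}
The exponent $\beta$ may decrease from line to line. The energy bound is below the cost of one interior vortex. In this situation the Jacobian estimate \cite[Theorem 2.1]{JS} states that
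\[
\Big|\int_\Om\zeta\det\nabla u\Big|\le C\eta^\beta\|\zeta\|_{C^{0,1}}\qquad\text{for all }\zeta\in C^{0,1}_c(\Om).
\]
Let $\zeta\in W^{1,3}_0(\Om)\subset C^{0,1/3}$ with $\|\nabla\zeta\|_{L^3}\le1$. It is within uniform distance $Cs^{1/3}$ of a compactly supported function with Lipschitz norm $Cs^{-2/3}$. Take $s=\eta^\beta$ and use $\|\det\nabla u\|_{L^1}\le|\log\eta|$. This gives $|\int\zeta\det\nabla u|\le\eta^\beta$ with a smaller $\beta$.

Since $\Om$ is simply connected, there is an $L^2$-orthogonal decomposition $u\times\nabla u=\nabla\phi+\nabla^\perp\xi$ with $\xi\in H^1_0(\Om)$. Thus $\|\nabla\phi\|_{L^2}\le\|\nabla u\|_{L^2}$ and $\Delta\xi=2\det\nabla u$. By duality and the $W^{1,3}$ estimate for the Dirichlet problem, $\|\nabla\xi\|_{L^{3/2}}\le C\eta^\beta$.

Put $v=ue^{-\ci\phi}$ and $V=\frac12(3-|v|^2)v$. Then
\[
v\times\nabla v=\nabla^\perp\xi+(1-|u|^2)\nabla\phi,\qquad
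\nabla V=\tfrac32(1-|u|^2)\nabla v+\ci v\,(v\times\nabla v).
\]
Hence $\|\nabla V\|_{L^1}\le\eta^\beta$, and $V$ is within $C\eta^\beta$ of a constant in $L^2(\Om)$. Both $V-v$ and $1-|v|$ are $O(\eta|\log\eta|^{1/2})$ in $L^2(\Om)$. After adding a constant to $\phi$, we get $\|v-1\|_{L^2(\Om)}\le\eta^\beta$. The boundary estimate follows from $\|v-1\|^2_{L^2(\dOm)}\le C\|v-1\|_{L^2(\Om)}\|v-1\|_{H^1(\Om)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:red}]
The converse statement is Lemma \ref{l:stray} with $\bfv=(e^{\ci\phi_h},0)$. For the direct one, write $\cE=\cE_h(\bfm_h)$. Poincar\'e's inequality in $x_3$ gives
\begin{equation}\label{poinc}
\int_\Om(1-|\bar\bfm_h|^2)=\frac1h\int_{\Bom_h}|\bfm_h-\bar\bfm_h|^2\le h^2\cE .
\end{equation}
Thus $S(\bfm_h-\bar\bfm_h)\le h\lambda\cE$, and $S(\bar\bfm_h)\le S(\bfm_h)+3\sqrt{h\lambda}\,\cE$. By Jensen's inequality and Lemma \ref{l:stray}, $F(\bar\bfm_h)$ is moderate and
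\[
F(\bar\bfm_h)+\lambda\cN(\bar m_h)\le\cE+O(\eps^\kappa).
\]
By \eqref{poinc}, $\eta^{-2}\int(1-|\bar m_h|^2)^2\le\eta^{-2}\int\bar m_{h,3}^2+h\lambda\cE$. Moderate quantities are $o(|\log\eta|)$, so Lemma \ref{l:lift} applies to $\bar m_h$ and provides $\phi_h$.

Replacing $\bar m_h$ by $e^{\ci\phi_h}$ does not increase the Dirichlet integral. It changes the boundary term by $O(\eta^\beta/\eps)$, and it changes $\lambda\cN$ by a negligible amount by Lemma \ref{l:N}. This proves \eqref{red}. The three remaining estimates follow from Lemma \ref{l:lift}, \eqref{poinc} and $\bar m_{h,3}^2\le1-|\bar m_h|^2\le2|\bar m_h-e^{\ci\phi_h}|$.
\end{proof}

\section{Proof of Theorems \ref{t:lower} and \ref{t:upper}}\label{s:gamma}

At the first order we rely on the following case of \cite[Theorem 1.2]{IKjac}.

\begin{thm}[\cite{IKjac}]\label{t:IK}
Let $\eps\to0$ and $\cG_\eps(\phi_\eps)\le C\Le$. Along a subsequence, $\cJ(e^{\ci\phi_\eps})\to J$ with $J$ as in \eqref{J}, and $e^{\ci\phi_\eps}\to e^{\ci\phi_0}$ in $L^p(\dOm)$, $p<\infty$, where $e^{\ci\phi_0}=\pm\tau$ and $\partial_\tau\phi_0=-J$. Whenever $\cJ(e^{\ci\phi_\eps})\to J$, we have $\liminf\cG_\eps(\phi_\eps)/\Le\ge\pi N$.
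\end{thm}

The second order results of \cite{IKjac} assume that $\cG_\eps-\pi N\Le$ is bounded. This may fail when $\lambda\to\infty$. We prove a quantitative version that allows an excess $o(\Le)$.

\subsection{Conformal coordinates}

Let $\Phi:\overline{B_1}\to\overline\Om$ be conformal, and write $\log\Phi'=\ell+\ci\Theta$. By the Kellogg--Warschawski theorem, $\Phi$ is bi-Lipschitz and $\ell,\Theta\in C^{0,1/2}(\overline{B_1})$. We identify functions on $\Om$ with functions on $B_1$, and parametrize $\dOm$ by $\Phi(e^{\ci t})$. Then $\tau=e^{\ci\alpha}$ with $\alpha(t)=t+\frac\pi2+\Theta(e^{\ci t})$. Since $\alpha'=1+\partial_r\ell=\varkappa e^\ell$ is bounded, $\alpha$ and $\Theta$ are Lipschitz in $t$.

For $2\pi$-periodic functions, write $[u]=u(t)-u(t')$ and
\[
\langle u,v\rangle_\rho=\frac1{2\pi}\int_0^{2\pi}\int_{\rho<|t'-t|\le\pi}\frac{[u]\,[v]}{|e^{\ci t}-e^{\ci t'}|^2}\,dt'\,dt,\qquad\rho\ge0 .
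\]
By Douglas' formula, $\langle u,v\rangle_0$ is the Dirichlet product of the harmonic extensions. So for harmonic $\phi$,
\begin{equation}\label{Gdisk}
\cG_\eps(\phi)=\langle\phi,\phi\rangle_0+\frac1{2\pi\eps}\int_0^{2\pi}\sin^2(\phi-\alpha)\,e^\ell\,dt .
\end{equation}

Given a configuration, let $b_k=\Phi(z_k)$ with $z_k=e^{\ci t_k}$. Put $\omega_k^r(z)=\arg(1-r\bar z_kz)$ and $\omega_k=\omega_k^1$. On the circle, $\omega_k=\frac12(t-t_k-\pi)$ for $0<t-t_k<2\pi$. Hence
\[
\phi_b=c_b+\Theta+\sum_ks_k\omega_k
\]
for a constant $c_b$. Expanding in power series gives, for $r,r'<1$,
\begin{equation}\label{products}
\begin{gathered}
\langle\omega^r_k,\omega^{r'}_l\rangle_0=-\pi\log|1-rr'\bar z_kz_l|,\qquad
\langle\Theta,\omega^r_k\rangle_0=-\pi\big(\ell(rz_k)-\ell(0)\big),\\
\langle\Theta,\Theta\rangle_0=\int_{B_1}|\nabla\ell|^2 .
\end{gathered}
\end{equation}
In these coordinates, the formula of \cite[Theorem 6]{IK} reads
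\[
W_\Om(b)=-2\pi\sum_{k<l}s_ks_l\log|z_k-z_l|+\pi\sum_k(1-s_k)\ell(z_k)
+\int_{\partial B_1}(1+\partial_r\ell)\Big(\ell+\sum_ks_k\log|z-z_k|\Big).
\]
We have $\int_{\partial B_1}(1+\partial_r\ell)\log|z-z_k|=-\pi(\ell(z_k)-\ell(0))$. Therefore
\begin{equation}\label{Wdisk}
W_\Om(b)=-2\pi\sum_{k<l}s_ks_l\log|z_k-z_l|+\pi\sum_k(1-2s_k)\ell(z_k)+4\pi\ell(0)+\int_{B_1}|\nabla\ell|^2 .
\end{equation}

We regularize $\phi_b$ by the harmonic function
\[
\phi_b^\eps=c_b+\Theta+\sum_ks_k\omega_k^{r_k},\qquad\text{where}\quad
\frac{1-r_k}{1+r_k}=p_k:=\pi\eps\,e^{-\ell(z_k)} .
\]

\begin{lem}\label{l:up}
For small $\eps$, uniformly over configurations of $N$ vortices,
\begin{equation}\label{unif}
\|\phi^\eps_b-\phi_b\|_*\le C\eps\Le,\qquad
\|\nabla\phi_b\|_{L^{3/2}}+\|\nabla\phi^\eps_b\|_{L^{3/2}}\le C,\qquad
\|\nabla\phi_b^\eps\|^2_{L^2}\le C\Le .
\end{equation}
For a separated family, $\cG_\eps(\phi^\eps_b)=N(\pi\Le+\gamma_0)+W_\Om(b)+O(\eps^\kappa)$.
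\end{lem}

\begin{proof}
On the circle, $\xi_k=\omega_k^{r_k}-\omega_k$ satisfies $\tan\xi_k=p_k\cot\frac{t-t_k}2$ and $|\xi_k|\le\frac\pi2$. Hence
\[
|\xi_k|\le\frac{C\eps}{\eps+|e^{\ci t}-z_k|},\qquad\int_0^{2\pi}\sin^2\xi_k\,dt=\frac{2\pi p_k}{1+p_k}.
\]
The Poisson integral is bounded from $L^1(\partial B_1)$ to $L^1(B_1)$, which gives the first bound in \eqref{unif}. The other two follow from $|\nabla\omega_k^r|\le1/|1-r\bar z_kz|$.

Now let $b$ be separated. We have $1-r_k^2=4p_k(1+O(\eps))$. By \eqref{products} and \eqref{Wdisk},
\[
\langle\phi_b^\eps,\phi_b^\eps\rangle_0=\pi N\log\frac1{4\pi\eps}+W_\Om(b)+O(\eps^\kappa).
\]
On the boundary, $\sin^2(\phi_b^\eps-\alpha)=\sum_k\sin^2\xi_k+O(\sum_{k\ne l}|\xi_k\xi_l|)$, and $\int|\xi_k\xi_l|\le C\eps^2\Le/|z_k-z_l|$. Replacing $e^\ell$ by $e^{\ell(z_k)}$ in the $k$-th term of the penalty costs $O(\sqrt\eps)$. So the last term of \eqref{Gdisk} equals $\pi N+O(\eps^\kappa)$.
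\end{proof}

\begin{lem}\label{l:far}
If $0<\rho<\frac12\min_{k\ne l}|z_k-z_l|$, then
\[
\langle\phi_b,\phi_b\rangle_\rho=\pi N\log\frac e\rho+W_\Om(b)-\pi\sum_k\ell(z_k)+O(\rho).
\]
\end{lem}

\begin{proof}
For $0<s\le\pi$ we have $\int_0^{2\pi}(\omega_k(t+s)-\omega_k(t))^2dt=\frac\pi2s(2\pi-s)$. Integrating by parts,
\[
\langle\omega_k,\omega_k\rangle_\rho=\frac12\int_\rho^\pi\frac{s(2\pi-s)}{4\sin^2(s/2)}\,ds=\pi\log\frac e\rho+O(\rho).
\]
Let $v=\Theta$, or $v=\omega_l$ with $l\ne k$. For $|t-t'|\le\rho$, at most one of $\omega_k$ and $v$ jumps between $t$ and $t'$. So $|[\omega_k][v]|\le C|t-t'|$ if there is such a jump, and $|[\omega_k][v]|\le C|t-t'|^2$ otherwise. Hence $\langle\omega_k,v\rangle_\rho$ differs from its limit as $\rho\to0$ by $O(\rho)$. The same holds for $\langle\Theta,\Theta\rangle_\rho$.

The limit is given by \eqref{products} with $r=r'=1$. Indeed, the Fourier symbol of $\langle\cdot,\cdot\rangle_\rho$ increases to that of $\langle\cdot,\cdot\rangle_0$. So $\langle\omega_k,v\rangle_\rho$, as a function of $t_k$, converges to that value in $L^2$. The convergence is locally uniform by the preceding estimate. Now sum the terms and use \eqref{Wdisk}.
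\end{proof}

\subsection{A quantitative lower bound}

We use a rearrangement inequality \cite{GR,ABS}. Let $A$ and $B$ be disjoint measurable subsets of a bounded interval $I$, and let $k\ge0$ be nonincreasing. Then $\int_A\int_Bk(|t-t'|)$ does not increase when $A$ and $B$ are replaced by intervals of the same lengths at opposite ends of $I$. If $|A|,|B|\ge\rho$ and $Y=|I\setminus(A\cup B)|$, this gives
\begin{equation}\label{rearr}
\int_A\int_B\frac{\mathbf 1_{|t-t'|<\rho}}{(t-t')^2}\ge\int_0^\rho\frac{(s-Y)_+}{s^2}\,ds\ge\log\frac\rho Y-1 .
\end{equation}

\begin{lem}\label{l:core}
Let $\rho,\tilde\eps>0$ and $0<\mu<\frac12$. Let $\psi:I\to\R$ be measurable, and suppose that $\{\psi\le\mu\}$ and $\{\psi\ge\pi-\mu\}$ both have measure at least $\rho$. Then
\[
\frac1{2\pi}\iint_{I\times I}\frac{[\psi]^2\,\mathbf 1_{|t-t'|<\rho}}{(t-t')^2}+\frac1{\tilde\eps}\int_I\sin^2\psi
\ge\pi\log\frac\rho{2\tilde\eps}-C\mu\Big(|\log\mu|+\Big|\log\frac\rho{\tilde\eps}\Big|\Big).
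\]
\end{lem}

\begin{proof}
For $0<x<y<\pi$ put
\[
Y(x,y)=|\{x\le\psi\le y\}|,\qquad Y_0(x,y)=\tilde\eps(\cot x-\cot y)=\tilde\eps\,\frac{\sin(y-x)}{\sin x\sin y}.
\]
Here $Y_0$ is the value of $Y$ for the profile $\frac\pi2+\arctan(t/\tilde\eps)$ on $\R$. We have
$[\psi]_+^2=2\iint_{x<y}\mathbf 1_{\psi(t')<x}\mathbf 1_{\psi(t)>y}\,dx\,dy$. By \eqref{rearr} and $\log s\le s-1$, the double integral term in the lemma is at least
\[
\frac2\pi\iint_{\mu<x<y<\pi-\mu}\Big(\log\frac\rho Y-1\Big)
\ge\frac2\pi\iint_{\mu<x<y<\pi-\mu}\log\frac\rho{Y_0}-\frac2\pi\iint_{0<x<y<\pi}\frac Y{Y_0}.
\]
For $0<v<\pi$,
\[
\iint_{0<x<v<y<\pi}\frac{\sin x\sin y}{\sin(y-x)}\,dx\,dy=\frac\pi2\sin^2v .
\]
Indeed, both sides tend to $0$ as $v\to0$, and the derivative of the left side is
$\mathrm{p.v.}\int_0^\pi\frac{\sin v\sin y}{\sin(y-v)}\,dy=\pi\sin v\cos v$.
By Fubini's theorem, $\frac2\pi\iint Y/Y_0\le\tilde\eps^{-1}\int_I\sin^2\psi$.

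Finally, $\int_0^\pi\log\sin=-\pi\log2$ gives $\frac2\pi\iint_{0<x<y<\pi}\log(\rho/Y_0)=\pi\log\frac\rho{2\tilde\eps}$. The strips $\{x<\mu\}$ and $\{y>\pi-\mu\}$ contribute at most the stated error.
\end{proof}

\begin{pro}\label{p:low}
Let $J$ be as in \eqref{J}, and let $\phi_0$ satisfy $e^{\ci\phi_0}=\pm\tau$ and $\partial_\tau\phi_0=-J$. Let $\phi=\phi_\eps\in H^1(\Om)$ be harmonic, with $\phi\to\phi_0$ in $L^1(\dOm)$ and $\cG_\eps(\phi)\le(\pi N+o(1))\Le$ as $\eps\to0$. Then there is a separated family $b=b_\eps$ of $N$ vortices, of which $|d_j|$ tend to $a_j$ and have the sign of $d_j$, such that
\[
\|\phi-\phi_b\|_*\le C\eps^{1/10},\qquad\cG_\eps(\phi)\ge N(\pi\Le+\gamma_0)+W_\Om(b)-O(\eps^\kappa).
\]
\end{pro}

\begin{proof}
Put $\psi=\phi-\alpha$ and $\psi_0=\phi_0-\alpha$. Split a parameter interval of length $2\pi$ into intervals $I_j$, each containing exactly one jump of $\psi_0$, the one at $a_j$, in its interior. On $I_j$, the function $\psi_0$ takes two values $\pi k_j^-<\pi k_j^+$ with $k_j^+-k_j^-=|d_j|$. Call $(j,k)$ \emph{active} if $k_j^-\le k<k_j^+$. There are $N$ active pairs.

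\nd\emph{Step 1. Distribution of the energy.} With $\tilde\eps=2\pi\eps\,e^{-\min\ell}$, let
\[
e(v,I)=\frac1{2\pi}\iint_{I\times I}\frac{[v]^2}{(t-t')^2}+\frac1{\tilde\eps}\int_I\sin^2v .
\]
For $k\in\Z$, put $\psi^k=\min\{(\psi-k\pi)_+,\pi\}$ and $E_k=\{\psi>(k+\frac12)\pi\}$. Since $\alpha$ is Lipschitz, \eqref{Gdisk} gives $\sum_je(\psi,I_j)\le\cG_\eps(\phi)+C\Le^{1/2}$. Moreover $[\psi]=\sum_k[\psi^k]$, where all terms have the same sign. Hence
\begin{equation}\label{budget}
\sum_{j,k}e(\psi^k,I_j)+\frac1\pi\sum_j\sum_{k<l}\iint_{I_j\times I_j}\frac{[\psi^k][\psi^l]}{(t-t')^2}\le(\pi N+o(1))\Le ,
\end{equation}
and all terms on the left are nonnegative.

Let $\mu=1/\Le$. The set where $\dist(\psi,\pi\Z)>\mu$ has measure at most $C\eps\Le^3$. Fix $\sigma\in(0,1)$ and apply Lemma \ref{l:core} with $\rho=\eps^\sigma/2$. For every interval $I\subset I_j$ we obtain
\begin{equation}\label{level}
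\min\{|I\cap E_k|,|I\setminus E_k|\}\ge\eps^\sigma\quad\Longrightarrow\quad e(\psi^k,I)\ge\pi(1-\sigma)\Le-C .
\end{equation}
For an active pair this applies on $I_j$ with every $\sigma>0$. By \eqref{budget}, each active term $e(\psi^k,I_j)$ equals $(\pi+o(1))\Le$, and all other terms in \eqref{budget} are $o(\Le)$.

\nd\emph{Step 2. Location of the vortices.} Let $(j,k)$ be active, and suppose that $\psi_0$ jumps upwards in $I_j$; the other case is symmetric. Cut $I_j$ at a point $t_{jk}$ into a left part $I^-$ and a right part $I^+$ with $|I^+|=|I_j\cap E_k|$. Then $t_{jk}$ tends to the jump point, and $|I^-\cap E_k|=|I^+\setminus E_k|\to0$. This measure is less than $\eps^{1/4}$. Otherwise \eqref{level}, applied on both $I^-$ and $I^+$, would give $e(\psi^k,I_j)\ge\frac32\pi\Le-C$.

Applying \eqref{level} to the inactive levels $k_j^+$ and $k_j^--1$ shows in the same way that $I_j\cap E_{k_j^+}$ and $I_j\setminus E_{k_j^--1}$ have measure less than $\eps^{1/4}$.

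Next, let $k<l$ be active in $I_j$. The subsets $A=\{\psi<(k+\frac14)\pi\}$ and $B=\{\psi>(l+\frac34)\pi\}$ of $I_j$ have measure at least $c$, and $[\psi^k][\psi^l]\ge1$ on $A\times B$. The rest of $I_j$ is contained in $(E_k\setminus E_l)\cup\{\sin^2\psi\ge\frac12\}$, so its measure is at most $|t_{jk}-t_{jl}|+C\eps^{1/4}$. By \eqref{rearr} and Step 1,
\[
\log\frac1{|t_{jk}-t_{jl}|+C\eps^{1/4}}\le o(\Le).
\]
Thus the points $t_{jk}$, with the signs $\sgn d_j$, define a separated family $b$.

Choose $\phi_b$ so that $\psi_b=\phi_b-\alpha$ agrees with $\psi_0$ at the ends of the $I_j$. Outside a set of measure $C\eps^{1/4}$, the function $\psi_b$ is a multiple of $\pi$ nearest to $\psi$, and so $|\psi-\psi_b|\le\frac\pi2|\sin\psi|$. Also $\|\psi\|_{L^2}\le C\Le^{1/2}$ by Poincar\'e's inequality. Hence
\begin{equation}\label{close}
\|\phi-\phi_b\|_{L^1(\partial B_1)}\le C\eps^{1/8}\Le^{1/2}\le\eps^{1/10}.
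\end{equation}
The bound on $\|\phi-\phi_b\|_*$ follows by the Poisson formula.

\nd\emph{Step 3. The constant term.} Let $\rho=\mu=\eps^{1/20}$, and relabel the vortices as $t_1,\dots,t_N$. Since $[\phi_b]$ is bounded, convexity and \eqref{close} give
\begin{equation}\label{farlow}
\langle\phi,\phi\rangle_\rho\ge\langle\phi_b,\phi_b\rangle_\rho+2\langle\phi_b,\phi-\phi_b\rangle_\rho\ge\langle\phi_b,\phi_b\rangle_\rho-C\eps^{1/10}/\rho .
\end{equation}
The intervals $I=(t_k-2\rho,t_k+2\rho)$ are disjoint. By \eqref{close}, $|\psi-\psi_b|\le\mu$ outside a set of measure $\rho$. So Lemma \ref{l:core} applies on each $I$, to $\psi$ minus a multiple of $\pi$, with $\tilde\eps=2\pi\eps\,e^{-\ell(z_k)}$. On $I$ we have
\[
e^\ell\ge(1-C\sqrt\rho)\,e^{\ell(z_k)},\qquad[\phi]^2\ge(1-\rho)[\psi]^2-C\rho^{-1}(t-t')^2 .
\]
Therefore the part of \eqref{Gdisk} that comes from $t,t'\in I$ with $|t-t'|<\rho$, together with the penalty on $I$, is at least
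\[
\pi\log\frac\rho{4\pi\eps}+\pi\ell(z_k)-O(\eps^\kappa).
\]
Sum over $k$, add \eqref{farlow}, and use Lemma \ref{l:far}. The terms $\ell(z_k)$ and $\log\rho$ cancel, which leaves $\pi N\log\frac e{4\pi\eps}+W_\Om(b)-O(\eps^\kappa)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Take $\phi_h$ from Theorem \ref{t:red}. Then $\cJ(\bar m_h)-\cJ(e^{\ci\phi_h})\to0$, and (i) and (ii) follow from Theorem \ref{t:IK} because $\cN\ge0$.

In (iii), let $\phi_0$ satisfy $e^{\ci\phi_0}=\pm\tau$ and $\partial_\tau\phi_0=-J$. By \eqref{jac}, $\int_{\dOm}(\phi_h-\phi_0)v\to0$ uniformly over all $v$ with $|v|\le1$ and mean zero. By duality, $\phi_h-c_h\to\phi_0$ in $L^1(\dOm)$ for some constants $c_h$. Since $e^{\ci\phi_h}\cdot\nu\to0$ in $L^2(\dOm)$, we may take $c_h\in\pi\Z$.

Write $\phi_h=\tilde\phi_h+\theta_h$ with $\tilde\phi_h$ harmonic and $\theta_h\in H^1_0(\Om)$. Then
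\[
\cG_\eps(\phi_h)=\cG_\eps(\tilde\phi_h)+\int_\Om|\nabla\theta_h|^2 .
\]
Apply Proposition \ref{p:low} to $\tilde\phi_h-c_h$, and absorb $c_h$ into $\phi_{b_h}$. We get the required lower bound for $\cG_\eps(\tilde\phi_h)$, and $\|e^{\ci\phi_h}-m_{b_h}e^{\ci\theta_h}\|_*\le C\eps^{1/10}$. This proves (iv). By \eqref{unif} and Lemma \ref{l:N}, $\lambda\cN(e^{\ci\phi_h})=\lambda\cN(m_{b_h}e^{\ci\theta_h})+O(\eps^\kappa)$. Inserting these estimates in \eqref{red} proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
(i) Let $M_h=e^{\ci\phi}$ with $\phi=\phi^\eps_{b_h}+\theta_h$. Then $\cG_\eps(\phi)=\cG_\eps(\phi^\eps_{b_h})+\int|\nabla\theta_h|^2$. The claims follow from Lemmas \ref{l:up} and \ref{l:N}, formula \eqref{jac} and Theorem \ref{t:red}. A minimizing $\theta_h$ is allowed because $\int|\nabla\theta_h|^2\le\lambda\cN(m_{b_h})\le C\lambda$.

(ii) For $n\in\mathbb N$, form a configuration $b^n$ by replacing each $a_j$ with $|d_j|$ distinct points of sign $\sgn d_j$ within distance $1/n$. Fix $n$. Part (i) and the upper bound in \eqref{growth}, which is proved in Section \ref{s:walls}, give a family with energy $\pi N\Le+O(1+\Lambda)$. By \eqref{R} this is $(\pi N+o(1))\Le$. The Jacobians converge to a limit within $C/n$ of $J$. A diagonal argument concludes the proof.
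\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gamma}]
By Theorem \ref{t:lower} (ii) and (iii), $W_\Om(b_h)+\int|\nabla\theta_h|^2\le C$. Vortices with the same limit have the same sign. So by \eqref{Wdisk}, $W_\Om(b_h)$ is bounded below, and it tends to $+\infty$ if some $|d_j|\ge2$. Thus all $d_j=\pm1$ and $W_\Om(b_h)\to W_\Om(a)$.

Along a subsequence, $\theta_h\rightharpoonup\theta$ in $H^1_0(\Om)$ and $\|m_{b_h}e^{\ci\theta_h}-m_ae^{\ci\theta}\|_*\to0$. Then $\cN$ converges by Lemma \ref{l:N}. This gives the lower bound, and Theorem \ref{t:lower} (iv) gives the convergence of $\bfm_h$. The last assertion is Theorem \ref{t:upper} (i) with constant $b_h$ and $\theta_h$.
\end{proof}

\section{N\'eel walls and the renormalized energy. Proof of Theorem \ref{t:W}}\label{s:W}

By Lemma \ref{l:N} and \eqref{unif}, $\cN(m_be^{\ci\theta})$ is continuous under convergence of $b$ and weak $H^1_0$ convergence of $\theta$. For $N=2$, formula \eqref{Wdisk} gives
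\begin{equation}\label{W2}
W_\Om(b)=-2\pi\log|b_1-b_2|+O(1).
\end{equation}
So both infima are attained, by the direct method. The bounds on $w(\lambda)$ follow from \eqref{growth} and \eqref{W2}. It remains to prove \eqref{growth}.

\subsection{Lower bound}

\begin{lem}\label{l:flux}
There is $c_0=c_0(\Om)>0$ such that for all $m=e^{\ci\phi}$ with $\phi\in H^1(\Om)$ and all $0<\delta\le\frac12$,
\[
|\log\delta|\,\cN(m)+\delta\int_\Om|\nabla\phi|^2+\int_{\dOm}|m\cdot\nu|\ge c_0 .
\]
\end{lem}

\begin{proof}
By density we may assume $\phi\in C_c^\infty(\R^2)$. Fix a disk $B_R(x_0)\subset\Om$, and let $\Gamma$ be the orbit of $m^\perp$ through $x_0$. This field has no zeros. By Poincar\'e--Bendixson theory, $\Gamma$ is a properly embedded line, and it divides the plane into two parts. Let $\chi$ be the indicator function of the intersection of one part with $\Om$. Let $l=\cH^1(\Gamma\cap\Om)\ge2R$ and $f=\mathbf 1_\Om\nabla\cdot m$. Since $m$ is a unit normal to $\Gamma$, the divergence theorem gives
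\[
l\le\Big|\int\chi f\Big|+\int_{\dOm}|m\cdot\nu| .
\]
The total variation of $\chi$ in $\R^2$ is at most $l+\cH^1(\dOm)\le Cl$. So $\|\chi(\cdot+y)-\chi\|_{L^2}^2\le Cl|y|$, and therefore $\int_{|\xi|>s}|\hat\chi|^2\le Cl\min\{1,1/s\}$. Integrating over $0<s<1/\delta$ gives $\int_{|\xi|<1/\delta}|\xi||\hat\chi|^2\le Cl|\log\delta|$. Splitting $\int\chi f$ at the frequency $1/\delta$, we find
\[
\Big|\int\chi f\Big|\le C\sqrt l\,\Big(|\log\delta|\,\cN(m)+\delta\int_\Om|\nabla\phi|^2\Big)^{1/2}.
\]
The claim follows from Young's inequality and $l\ge2R$.
\end{proof}

Apply the lemma to $\phi=\phi_b^{\eps'}+\theta$ with $\eps'=\delta^{10}$. By \eqref{unif} and Lemma \ref{l:N},
\[
\cN(e^{\ci\phi}-m_be^{\ci\theta})\le C\delta^2|\log\delta|^{1/5}\big(1+\|\nabla\theta\|^2_{L^2}\big).
\]
Also $\delta\int|\nabla\phi_b^{\eps'}|^2+\int_{\dOm}|e^{\ci\phi}\cdot\nu|\le C\delta|\log\delta|$. So there is $\delta_0=\delta_0(\Om,N)\in(0,\frac12)$ with
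\[
|\log\delta|\,\cN(m_be^{\ci\theta})+\delta\int_\Om|\nabla\theta|^2\ge c\qquad\text{for all }\delta\le\delta_0 .
\]
If $\Lambda\ge1/\delta_0$, take $\delta=1/\Lambda$ and use $\Lambda\log\Lambda\le\lambda$. Otherwise take $\delta=\delta_0$ and use $\min\{1,\lambda\}\ge c\Lambda$. In both cases $\lambda\cN(m_be^{\ci\theta})+\int|\nabla\theta|^2\ge c\Lambda$. This is the lower bound in \eqref{growth}.

\subsection{Upper bound}\label{s:walls}

In this subsection constants may depend on $b$. For bounded $\lambda$ the choice $\theta=0$ suffices. For large $\lambda$ we apply the next proposition with $\delta=1/\Lambda$, for which $\lambda/|\log\delta|\le C\Lambda$.

\begin{pro}\label{p:walls}
For small $\delta>0$ there is $\theta\in H^1_0(\Om)$ with
\[
\int_\Om|\nabla\theta|^2\le\frac C\delta,\qquad\cN(m_be^{\ci\theta})\le\frac C{|\log\delta|}.
\]
\end{pro}

\begin{proof}
We join a field tangent to the level sets of $d=\dist(\cdot,\dOm)$ to a striped pattern in the interior. The interface is chosen by averaging, so we need no information about its regularity.

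\nd\emph{Step 1. The profile.} Let $r=\delta^{3/4}$. Let $\chi=1$ on $[0,\delta]$, $\chi(s)=\log(r/s)/\log(r/\delta)$ on $[\delta,r]$, and $\chi=0$ on $[r,\infty)$. Put $q(s)=\sgn(s)(1-\chi(|s|))$ and $H=\frac12(1+q)$. Then
\begin{equation}\label{profile}
|q'|\le\frac C\delta,\qquad\int_\R|q'|^2\le\frac C\delta,\qquad\int_{\R^2}\big|\chi'\big(\sqrt{s^2+z^2}\big)\big|^2\,ds\,dz\le\frac C{|\log\delta|}.
\end{equation}

\nd\emph{Step 2. The phase.} Choose $r_0>0$ such that $d$ is $C^{1,1}$ in the strip $\Sigma=\{d<4r_0\}$ and $(t,d)$ are bi-Lipschitz coordinates there. Here $t$ is the \emph{arclength} parameter of the nearest boundary point, measured from a point other than the $b_k$. Let $t_k$ be the parameter of $b_k$, and let $\tau=e^{\ci\alpha(t)}$. In $\Sigma$ we have $\nabla d=\ci\tau$ and $\nabla t\parallel\tau$; in particular $\nabla\cdot\tau=0$. Define in $\Sigma$
\[
\phi^1=\alpha(t)-\pi\sum_{k=1}^Ns_k\Big(H(t-t_k)\big(1-H(d-2kr)\big)+H(t-t_1)H(d-2kr)\Big).
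\]
This function is single-valued because $\sum s_k=2$. On $\dOm$ it equals $\phi_b$ outside the disks $B_r(b_k)$, for a suitable choice of the constant in $\phi_b$. For $d\ge(2N+1)r$ it equals $\alpha-2\pi H(t-t_1)$.

Let $v(x)=r_0+\dist(x_1,2r_0\Z)$. Let $f_1(x)=\pm\dist(x_1,r_0\Z)$, with the sign of $\partial_1v$, and put $\phi^2=-\frac\pi2q(f_1)$. Then $\nabla v=\ci e^{\ci\phi^2}$ wherever $|f_1|\ge r$. For a parameter $y\in(0,r_0)$, set
\[
f_0=d-v-y,\qquad\phi=(1-H(f_0))\,\phi^1+H(f_0)\,\phi^2 .
\]
Since $H(f_0)=1$ for $d\ge3r_0+r$, the function $\phi$ is defined in all of $\Om$. It satisfies $|\phi|\le C$ and $|\nabla\phi|\le C/\delta$, and $\phi=\phi^1$ for $d\le r_0-r$.

Put $f_2=t-t_1$ and $f_{2+k}=d-2kr$ for $1\le k\le N$. The walls occupy the sets
\begin{gather*}
T_0=\{|f_0|<r\},\qquad T_1=\{|f_1|<r,\ f_0>-r\},\\
T_2=\{x\in\Sigma:|f_2|<r,\ f_0<r\},\qquad T_{2+k}=\{|f_{2+k}|<r\}.
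\end{gather*}
Their junctions lie in
\[
B=\big(T_0\cap(T_1\cup T_2)\big)\cup\bigcup_k\{|t-t_k|<r,\ d<(2N+1)r\}.
\]
The sets $T_j\setminus B$ are pairwise disjoint. Outside $B\cup\bigcup T_j$ we have $|\nabla\phi|\le C$ and $\nabla\cdot e^{\ci\phi}=0$ a.e., because there $e^{\ci\phi}$ is $\pm\tau$ or $\pm\ci$.

\nd\emph{Step 3. Choice of $y$.} For measurable $A\subset\Om$ and $\Psi\ge0$, Fubini's theorem gives
\[
\int_0^{r_0}\int_A\Psi(f_0)\,dx\,dy\le|A|\int_\R\Psi .
\]
The sets $\{|f_1|<r\}$ and $\{|f_2|<r\}$ do not depend on $y$ and have area at most $Cr$. By \eqref{profile} and Chebyshev's inequality, we can fix $y$ such that $|B|\le Cr^2$ and, for $j=0$,
\begin{equation}\label{tubes}
|T_j|\le Cr,\qquad\int_{T_j}|q'(f_j)|^2\le\frac C\delta,\qquad
\int_{T_j}\int_0^\infty\big|\chi'\big(\sqrt{f_j^2+z^2}\big)\big|^2\,dz\,dx\le\frac C{|\log\delta|}.
\end{equation}
For $j\ge1$ these bounds follow directly from \eqref{profile}, since $f_j$ is a coordinate on each component of $T_j$.

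\nd\emph{Step 4. Structure of the walls.} On $T_j$, the formula for $\phi$ is affine in $q(f_j)$. We write it as
\[
\phi=\gamma_j+\beta_j\,q(f_j).
\]
The coefficients are bounded and Lipschitz, with $|\nabla\gamma_j|+|\nabla\beta_j|\le C+C\delta^{-1}\mathbf 1_B$. With \eqref{tubes} this gives $\int_\Om|\nabla\phi|^2\le C/\delta$. On $\partial T_j\cap\Om$ we have $|f_j|=r$ or $\beta_j=0$. We claim that
\begin{equation}\label{sym}
\beta_j\,\nabla f_j\cdot\ci e^{\ci\gamma_j}=0\qquad\text{a.e. in }T_j\setminus B .
\end{equation}
\begin{itemize}
\item For $j=0$, we have $\gamma_0^{\,}-\beta_0=\phi^1$ and $\gamma_0^{\,}+\beta_0=\phi^2$.\footnote{In Steps 4 and 5, $\gamma_0$ denotes this coefficient and not the core constant.} Hence $\nabla f_0=\ci e^{\ci\phi^1}-\ci e^{\ci\phi^2}=2\sin\beta_0\,e^{\ci\gamma_0}$.
\item For $j=1$, we have $\gamma_1=0$, and $\nabla f_1$ is parallel to the $x_1$-axis.
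\item For $j=2$, we have $\gamma_2=\alpha-\pi$ and $\nabla f_2\parallel\tau$.
\item For $j\ge3$, either $\beta_j=0$, or $\gamma_j\in\alpha+\frac\pi2+\pi\Z$. In the second case $e^{\ci\gamma_j}=\pm\nabla d$.
\end{itemize}

\nd\emph{Step 5. The stray field.} For $z\ge0$ and $x\in T_j$ let
\[
F_j(x,z)=\min\Big\{1,\frac d\delta\Big\}\Big(\cos\Big(\beta_j\big(1-\chi\big(\sqrt{f_j^2+z^2}\big)\big)\Big)-\cos\beta_j\Big)e^{\ci\gamma_j},
\]
and let $F_j=0$ for $x\in\R^2\setminus T_j$. This map is Lipschitz and vanishes for $z\ge r$. The first factor equals $1$ on $T_j\setminus B$. Hence on $T_j\times(0,r)$,
\[
|\bfa F_j|\le C\big|\chi'\big(\sqrt{f_j^2+z^2}\big)\big|+C+C\delta^{-1}\mathbf 1_B .
\]
By the trace inequality and \eqref{tubes},
\[
\|\nabla\cdot F_j(\cdot,0)\|_{\dot H^{-1/2}(\R^2)}^2\le C\int_{\R^3_+}|\bfa F_j|^2\le\frac C{|\log\delta|}+Cr^2+C\frac{r^3}{\delta^2}\le\frac C{|\log\delta|}.
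\]
On $T_j\setminus B$ we have
\[
e^{\ci\phi}=F_j(\cdot,0)+\cos\beta_j\,e^{\ci\gamma_j}+\sin\big(\beta_jq(f_j)\big)\,\ci e^{\ci\gamma_j}.
\]
By \eqref{sym}, the last two terms have divergence bounded by $C$. So $R=\mathbf 1_\Om\nabla\cdot e^{\ci\phi}-\sum_j\nabla\cdot F_j(\cdot,0)$ satisfies $|R|\le C\mathbf 1_{\bigcup T_j}+C\delta^{-1}\mathbf 1_B$. Therefore
\[
\|R\|_{\dot H^{-1/2}}^2\le C\|R\|^2_{L^{4/3}}\le Cr^{3/2}+C\frac{r^3}{\delta^2}\le C\delta^{1/4}.
\]
Altogether, $\cN(e^{\ci\phi})\le C/|\log\delta|$.

\nd\emph{Step 6. The vortices.} Take a cut-off $0\le\zeta\le1$ with $\zeta=0$ on the disks $B_r(b_k)$, $\zeta=1$ outside the disks $B_{2r}(b_k)$, and $|\nabla\zeta|\le C/r$. Then $\theta=\zeta(\phi-\phi_b)\in H^1_0(\Om)$ and
\[
\int_\Om|\nabla\theta|^2\le\frac C\delta+C|\log r|\le\frac C\delta .
\]
The difference $m_be^{\ci\theta}-e^{\ci\phi}$ is supported in the disks $B_{2r}(b_k)$, where its gradient is bounded by $|\nabla\phi_b|+C/\delta$. By \eqref{unif} and H\"older's inequality, the $L^{4/3}$ norm of this gradient is at most $Cr^{1/6}+Cr^{3/2}/\delta\le C\delta^{1/8}$. Hence $\cN(m_be^{\ci\theta})\le C/|\log\delta|$.
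\end{proof}

This completes the proof of Theorem \ref{t:W}.

\section{The minimal energy. Proof of Corollary \ref{c:min} and Theorem \ref{t:sharp}}\label{s:min}

Minimizers $\bfm_h$ of $\cE_h$ exist by the direct method. Theorem \ref{t:upper} (i) for a fixed pair of vortices, together with \eqref{growth}, gives under \eqref{H}
\begin{equation}\label{minup}
\min\cE_h\le2\pi\Le+C(1+\Lambda).
\end{equation}
Suppose that $\min\cE_h\le(2\pi+o(1))\Le$. Then Theorem \ref{t:lower} applies to minimizers along subsequences, with $N=2$ because $N\ge\sum d_j=2$. It yields
\begin{equation}\label{minlow}
\min\cE_h\ge2\pi\Le+2\gamma_0+\cW_\lambda(b_h,\theta_h)-O(\eps^\kappa),\qquad\cW_\lambda(b_h,\theta_h)\ge w(\lambda).
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:min}]
By \eqref{R} and \eqref{minup}, the bound \eqref{minlow} holds. Let $b^*$ attain $w(\lambda)$. Then $W_\Om(b^*)\le w(\lambda)\le C(1+\Lambda)=o(\Le)$. So the family $b^*$ is separated, by \eqref{W2}. Theorem \ref{t:upper} (i) now gives $\min\cE_h\le2\pi\Le+2\gamma_0+w(\lambda)+O(\eps^\kappa)$. Comparing with \eqref{minlow} proves both assertions.
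\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(i) The upper bound is \eqref{minup}. Suppose that $\min\cE_h\le2\pi\Le+o(\Lambda)$ along a sequence. The minimal energy is moderate, so Theorem \ref{t:red} provides phases $\phi_h$. They satisfy
\[
\int_{\dOm}|e^{\ci\phi_h}\cdot\nu|\le C\big(\eps\,\cG_\eps(\phi_h)\big)^{1/2}\to0 .
\]
Lemma \ref{l:flux} with $\delta=1/\Lambda$ and \eqref{red} give $\min\cE_h\ge c\Lambda$. Hence $\Lambda\le C\Le$, and so $\min\cE_h\le(2\pi+o(1))\Le$. Now \eqref{minlow} and Theorem \ref{t:W} give $\min\cE_h\ge2\pi\Le+c\Lambda-C$. This is a contradiction, since $\Lambda\to\infty$.

(ii) Under \eqref{R} the claim follows from Corollary \ref{c:min} and Theorem \ref{t:W}. If \eqref{R} fails, then $\Lambda\ge c\Le$ along a subsequence, and there $\lambda\to\infty$. Put $\lambda'=(\log|\log h|)^3$. After a further extraction, one of two cases occurs.

If $\lambda\le\lambda'$, then \eqref{H} holds, and (i) gives $\liminf\min\cE_h/\Le>2\pi$.

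If $\lambda\ge\lambda'$, note that for fixed $h$ the energy \eqref{energy} is nondecreasing in $\lambda$. Part (i), applied with the parameter $\lambda'$, gives $\min\cE_h\ge c\lambda'/\log\lambda'\gg\log|\log h|$. Since $\Le\le(K+1)\log|\log h|$, we get $\min\cE_h/\Le\to\infty$.
\end{proof}

\end{document}
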